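\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
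\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Moduli spaces of stacks of Galois representations]{Categorical moduli
spaces of stacks of mod $p$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the categorical moduli space of the reduced Emerton--Gee stack of
$d$-dimensional mod~$p$ Galois representations of a $p$-adic field~$K$, for all
$(d,K)$ other than $(2,\Qp)$. We show that it records only the determinant, by
studying degenerations of explicit families of Breuil--Kisin modules.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of semisimple representations}
Fix a prime~$p$, a finite extension $K/\Qp$ with absolute Galois group~$G_K$,
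and an integer $d\ge 1$. The stack $\cX_d$ of rank~$d$ \'etale
$(\varphi,\Gamma)$-modules, constructed by Emerton and Gee~\cite{EG}, is a
formal algebraic stack over $\Spf\Zp$. Its $\Fpbar$-points are the continuous
representations $\rho:G_K\to\GL_d(\Fpbar)$, and the closed points among them are
the semisimple ones. One would like to have an associated moduli space, which
should parameterise the closed points and receive a morphism sending $\rho$ to
its semisimplification~$\rho^{\semis}$. For $\ell$-adic representations with
$\ell\ne p$ there is such a space, and its ring of functions is the Bernstein
centre of $\GL_d(K)$ \cite{HM}. The corresponding question for $\cX_d$ is taken
up in \cite[Lecture~10]{EGsurvey}.

When $d=1$ the answer is the space of characters. When $d=2$, $K=\Qp$ and
$p\ge5$, the semisimple representations of fixed determinant form a chain of
projective lines. The smooth mod~$p$ representations of $\GL_2(\Qp)$ localise
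over this chain~\cite{DEGloc}, and this localisation is one of the tools used to
construct the categorical $p$-adic Langlands correspondence in~\cite{DEGcat}.
Dotto, Emerton and Gee expect that there is no interesting moduli space in any
other case \cite[\S1.4]{DEGloc}. They state this without proof for
$\GL_2(\mathbf{Q}_{p^2})$, and we do not know of a proof in the literature in
any case.

In this paper we establish their expectation for the underlying reduced stack
$\oX_d:=\cX_{d,\red}\times_{\Fp}\Fpbar$. Let $X_1$ be the variety of characters
$G_K\to\Fpbar^\times$, which is a finite disjoint union of copies of~$\Gm$. The
determinant is a morphism $\oX_d\to X_1$, and we write $\oX_d^\delta$ for its
reduced fibre over a character~$\delta$. Our main result is the following (see
Theorems~\ref{thm:fibres} and~\ref{thm:factor}, together with
Remark~\ref{rem:approx}).

\begin{thm}\label{thm:intro}
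Suppose that $d\ge2$ and $(d,K)\ne(2,\Qp)$. Let $Y$ be a quasi-separated
algebraic space over $\Fpbar$.
\begin{enumerate}
\item For each $\delta$, every morphism $\oX_d^\delta\to Y$ is constant.
\item Every morphism $\oX_d\to Y$ factors uniquely through $\det:\oX_d\to X_1$.
\end{enumerate}
\end{thm}

Thus $X_1$ is the categorical moduli space of~$\oX_d$. In particular,
semisimplification is not induced by a morphism to a quasi-separated algebraic
space, and no such morphism separates any two representations with the same
determinant. There is no restriction on $p$ or on the ramification of~$K$, and
$Y$ need not be separated, or even locally separated.

The theorem applies to the underlying reduced morphism of any morphism from
$\cX_d$ to a quasi-separated formal algebraic space. It does not address
nilpotent thickenings. We do not prove that such a morphism itself factors
through the formal scheme of characters, which is the form in which the example
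of~\cite{DEGloc} is stated.

\subsection{The argument}
A morphism $F$ from $\oX_d^\delta$ to an algebraic space cannot distinguish
$\rho$ from $\rho^{\semis}$. The sums of characters with determinant $\delta$
and given restrictions to inertia are parameterised by a torus, and our main
task is to show that $F$ is constant on each of these tori. To this end we look
for two-parameter families $\rho_{t,s}$ such that $\rho_{t,s}^{\semis}$ is
independent of $s$ for general~$t$, but varies with $s$ when $t=0$. The morphism
$F$ must then be constant on the curve $t=0$.

If $K\ne\Qp$, there are such families in rank two, and every torus occurs as a
curve $t=0$. We find them among the Breuil--Kisin modules of height at most one
with tame descent data. The moduli of these modules were related to local models
at Iwahori level by Caraiani--Levin~\cite{CaLe} and
Caraiani--Emerton--Gee--Savitt~\cite{CEGS}, and our matrices have the Iwahori
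shape that appears in those papers.

If $K=\Qp$, we work in rank three, with modules of Fontaine--Laffaille type
whose weights lie in an interval of length~$p$. In this case the curves $t=0$
consist of representations with an irreducible two-dimensional constituent, and
so they do not meet the tori at all. However, we show that $F$ extends from each
torus to a del Pezzo surface of degree six, whose boundary is made up of such
curves. This boundary is an ample divisor, and a morphism which contracts it is
constant.

We pass from Breuil--Kisin modules to points of $\cX_d$ by the method of
successive approximation of Caruso--Liu~\cite{CL} (see also \cite[\S4.5]{EG}).
Degenerations of rank two families have been studied in detail, for other
purposes, in \cite{CEGScomp} and~\cite{GK}. The connected components of $\oX_d$
were recently determined by Le--Strauch--Wang~\cite{LSW}, and we include a short
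proof of the connectedness statement that we need. Note finally that
Theorem~\ref{thm:intro} cannot be proved one irreducible component at a time:
for $K$ unramified, the ring of functions on a sufficiently generic component
has dimension~$d$ \cite{HJKLW}.

\subsection{Notation and conventions}\label{subsec:notation}

\subsubsection*{Fields}
Write $e$ for the ramification index of $K$, and $k$ for its residue field, of
cardinality $q=p^f$. Put $N=q-1$. We fix an embedding $\iota_0:k\to\Fpbar$, and
set $\iota_i=\iota_0^{p^i}$. The letter $\F$ denotes a finite subfield of
$\Fpbar$ containing $\iota_0(k)$, which we enlarge as needed. Let
$\one_i\in k\otimes_{\Fp}\F$ be the idempotent corresponding to~$\iota_i$. The
Frobenius $\varphi$ of $k$, extended $\F$-linearly, takes $\one_{i+1}$
to~$\one_i$.

Let $C^\flat$ be the tilt of the completed algebraic closure of~$K$, and let $R$
be its ring of integers. A compatible system of $p$-power roots of a uniformiser
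of $K$ generates an extension $K_\infty/K$ and defines an element $v\in R$. Let
$\nu$ be the valuation with $\nu(v)=1$. A compatible system of primitive
$p$-power roots of unity defines an element $\epsilon\in R$, with
$\nu(\epsilon-1)=ep/(p-1)$. For $\sigma\in G_K$ we have
$\sigma(v)=\epsilon^{c(\sigma)}v$, where $c(\sigma)\in\Zp$ vanishes
on~$G_{K_\infty}$. We choose $u\in R$ with $u^N=v$. Then
\[
\sigma(u)=\zeta(\sigma)\,\epsilon^{c(\sigma)/N}u
\]
for a character $\zeta:G_K\to k^\times$. For $\ba=(a_1,\dots,a_d)\in\Z^d$ we
write $u^{\ba}$ for the diagonal matrix with entries $u^{a_l}$, and similarly
for other elements in place of~$u$.

\subsubsection*{Coefficients}
If $A$ is an $\F$-algebra of finite type, we let $R_A$ be the $v$-adic
completion of $R\otimes_{\Fp}A$, and put $C^\flat_A=R_A[1/v]$. The actions of
$\varphi$ and $G_K$ extend $A$-linearly to these rings. For $y\in C^\flat_A$ we
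let $\nu(y)$ be the least valuation of a coordinate of $y$ with respect to an
$\Fp$-basis of~$A$, and for a matrix we take the minimum over the entries. Then
$\nu$ is $G_K$-invariant, and we have $\nu(XX')\ge\nu(X)+\nu(X')$ and
$\nu(\varphi(X))=p\nu(X)$.

\subsubsection*{Stacks}
A \emph{point} is always an $\Fpbar$-point. A \emph{family} over an
$\Fpbar$-scheme $Z$ is a morphism $Z\to\oX_d$, and we write $\rho_z$ for the
representation at a point~$z$. We use the following results of~\cite{EG}.
\begin{enumerate}
\item[(X1)] The stack $\oX_d$ is algebraic and of finite type over $\Fpbar$. It
has a dense open substack all of whose points are successive extensions of
characters \cite[Thms.~5.5.12, 6.5.1]{EG}.
\item[(X2)] The closure of a point $\rho$ contains $\rho^{\semis}$
\cite[Thm.~6.6.3]{EG}.
\item[(X3)] The stack $\oX_1$ is a disjoint union of $N$ copies of $[\Gm/\Gm]$,
each presented by the family of unramified twists of a character
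\cite[\S7.2]{EG}, \cite{Pham}. We let $X_1$ be the disjoint union of the
corresponding copies of~$\Gm$.
\item[(X4)] For $A$ as above, $\cX_d(A)$ is equivalent to the groupoid of rank
$d$ projective \'etale $(\varphi,G_K)$-modules over $C_A^\flat$, that is,
projective modules with an \'etale Frobenius and a commuting continuous
semilinear action of $G_K$ \cite[Prop.~2.7.8]{EG}.
\end{enumerate}
If $A$ is reduced, a module as in (X4) therefore defines a family over
$\Spec A\otimes_{\F}\Fpbar$. Direct sums, tensor products and duals of families
are again families.

\subsubsection*{Algebraic spaces}
Until Remark~\ref{rem:approx}, $Y$ denotes a quasi-separated algebraic space
which is locally of finite type over $\Fpbar$. Each point of $Y$ is then a closed
immersion $\Spec\Fpbar\to Y$. By (X2), a morphism $F:\oX_d^\delta\to Y$
satisfies $F(\rho)=F(\rho^{\semis})$, and we use this without further comment.

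\section{Families of Breuil--Kisin modules}

In this section we construct the families that we need. In
Section~\ref{subsec:frob} we explain how to read off a semisimplification from
the matrix of Frobenius. Section~\ref{subsec:extend} contains a criterion for
defining an action of~$G_K$, which we apply to modules with tame descent data in
Section~\ref{subsec:tame}, and to modules of Fontaine--Laffaille type in
Section~\ref{subsec:FL}.

\subsection{Frobenius matrices}\label{subsec:frob}
Let $\rho:G_K\to\GL_d(\F)$ be continuous. By Fontaine's theory~\cite{Fon}, the
restriction $\rho|_{G_{K_\infty}}$ corresponds covariantly to an \'etale
$\varphi$-module $M$ over $k((v))\otimes_{\Fp}\F$. Giving $M$ is the same as
giving the $\F((v))$-vector space $\one_0M$ with its operator $\varphi^f$, which
is semilinear for $v\mapsto v^q$. If $\varphi^f(\be)=\be\Phi$ for a basis $\be$
of $\one_0M$, we call $\Phi$ a \emph{Frobenius matrix} for~$\rho$.

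Semisimple representations are tame, and $G_{K_\infty}$ surjects onto the tame
quotient of~$G_K$. Hence $\rho^{\semis}$ is determined by the Jordan--H\"older
factors of~$M$. For $x\in\Fpbar^\times$ and $a\in\Z$, we write $\chi(x,a)$ for
the character of $G_K$ with Frobenius matrix $xv^a$. The map
$(x,a)\mapsto\chi(x,a)$ identifies $\Gm\times\Z/N\Z$ with the group $X_1$, and
the characters $\chi(x,0)$ are the unramified ones.

\begin{lem}\label{lem:unitroot}
Suppose that $\rho$ has Frobenius matrix $u^{-\ba}\bB u^{q\ba}$, where
$\bB\in M_d(\F[[u]])$. Suppose that $\bB(0)$ has an eigenvector $w_0\in\F^d$
with eigenvalue $x\ne0$, and that $a_l\equiv a\pmod N$ whenever the $l$th
coordinate of $w_0$ is nonzero. Then $\chi(x,a)$ is a Jordan--H\"older factor
of~$\rho$.
\end{lem}

\begin{proof}
Put $w_{n+1}=x^{-1}\bB\varphi^f(w_n)$. By induction
$w_{n+1}\equiv w_n\pmod{u^{q^n}}$, so the $w_n$ converge to a nonzero vector $w$
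with $\bB\varphi^f(w)=xw$. The $(l,m)$ entry of $\bB$ lies in
$u^{a_l-a_m}\F((v))$, and $q\equiv1\pmod N$. Hence the $l$th coordinate of each
$w_n$ lies in $u^{a_l-a}\F((v))$. The vector $w'=u^a u^{-\ba}w$ therefore lies in
$\F((v))^d$, and it satisfies $u^{-\ba}\bB u^{q\ba}\varphi^f(w')=xv^aw'$.
\end{proof}

\begin{cor}\label{cor:minors}
Let $K=\Qp$, and suppose that $\rho$ has Frobenius matrix $gv^\lambda$, where
$g\in\SL_3(\F)$ and $\lambda_1\le\lambda_2<\lambda_3$. If $\lambda_1=\lambda_2$,
suppose also that $g_{12}=0$. Put $m_1=g_{11}$ and
$m_2=(g^{-1})_{33}=g_{11}g_{22}-g_{12}g_{21}$. If $m_1m_2\ne0,1$, then
\[
\rho^{\semis}\cong\chi(m_1,\lambda_1)\oplus\chi(m_2/m_1,\lambda_2)\oplus
\chi(m_2^{-1},\lambda_3).
\]
\end{cor}

\begin{proof}
The matrix $v^{-\lambda_1}gv^\lambda$ is integral, and modulo $v$ it is lower
triangular with first diagonal entry~$m_1$. Lemma~\ref{lem:unitroot}, with
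$\ba=(\lambda_1,\lambda_1,\lambda_1)$, shows that $\chi(m_1,\lambda_1)$ is a
factor of~$\rho$. The dual $\rho^\vee$ has Frobenius matrix
${}^tg^{-1}v^{-\lambda}$. The product of this matrix with $v^{\lambda_3}$ is
integral, and modulo $v$ it is upper triangular with last diagonal entry~$m_2$.
So $\chi(m_2,-\lambda_3)$ is a factor of $\rho^\vee$, and
$\chi(m_2^{-1},\lambda_3)$ is a factor of~$\rho$. The two factors that we have
found are distinct, and the third is determined by $\det\rho$.
\end{proof}

\subsection{Extending the Galois action}\label{subsec:extend}
Let $A$ be an $\F$-algebra of finite type, and let $B\in\GL_d(C_A^\flat)$. For
$\sigma\in G_K$ we define an additive operator on $M_d(C_A^\flat)$ by
\[
T_\sigma(X)=B\varphi(X)\sigma(B)^{-1}.
\]

\begin{lem}\label{lem:extend}
Suppose that $\nu(B)+\nu(B^{-1})\ge-h$, and let $r>h/(p-1)$. Let
$\sigma\mapsto Z_\sigma$ be a continuous map $G_K\to\GL_d(R_A)$ such that
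\[
\nu\bigl(T_\sigma(Z_\sigma)-Z_\sigma\bigr)\ge r
\quad\text{and}\quad
\nu\bigl(Z_{\sigma\tau}-Z_\sigma\sigma(Z_\tau)\bigr)\ge r
\]
for all $\sigma,\tau\in G_K$. Then each $T_\sigma$ has a unique fixed point
$X_\sigma$ with $\nu(X_\sigma-Z_\sigma)\ge r$. The formulas $\varphi(\be)=\be B$
and $\sigma(\be)=\be X_\sigma$ define a free \'etale $(\varphi,G_K)$-module over
$C_A^\flat$.
\end{lem}

\begin{proof}
We have $\nu(T_\sigma X)\ge p\nu(X)-h$. So if $\nu(X)\ge r$, then
\[
\nu(T_\sigma^nX)\ge\frac h{p-1}+p^n\Bigl(r-\frac h{p-1}\Bigr).
\]
This proves uniqueness, and shows that the series
\[
X_\sigma=Z_\sigma+\sum_{n\ge0}T_\sigma^n\bigl(T_\sigma(Z_\sigma)-Z_\sigma\bigr)
\]
converges, uniformly in~$\sigma$, to the required fixed point. In particular
$X_\sigma$ is continuous in $\sigma$, and it is invertible because $r>0$. The
equation $T_\sigma(X_\sigma)=X_\sigma$ says that $\sigma$ commutes
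with~$\varphi$. Finally,
\[
T_{\sigma\tau}\bigl(X_\sigma\sigma(X_\tau)\bigr)
=T_\sigma(X_\sigma)\,\sigma\bigl(T_\tau(X_\tau)\bigr)=X_\sigma\sigma(X_\tau),
\]
and $\nu(X_\sigma\sigma(X_\tau)-Z_{\sigma\tau})\ge r$. Hence
$X_{\sigma\tau}=X_\sigma\sigma(X_\tau)$ by uniqueness.
\end{proof}

Note that $X_\sigma=Z_\sigma$ for any $\sigma$ such that
$T_\sigma(Z_\sigma)=Z_\sigma$. In our applications this will be the case for all
$\sigma\in G_{K_\infty}$.

\subsection{Tame descent data}\label{subsec:tame}
The data in the next proposition amount to a free Breuil--Kisin module of height
at most one, with descent data from the tame extension generated by an $N$th
root of our uniformiser, in the sense of \cite[\S2.1]{CEGS}.

\begin{prop}\label{prop:tame}
Let $A$ be a reduced $\F$-algebra of finite type, and let $\ba\in\Z^d$. Let
$B_0,\dots,B_{f-1}\in M_d(A[u])$ satisfy the following conditions.
\begin{enumerate}
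\item Each $\det B_i$ is one of $1,v,\dots,v^e$.
\item If $u^n$ occurs in the $(l,m)$ entry of $B_i$, then
$p^in\equiv a_l-a_m\pmod N$.
\end{enumerate}
Then there is a family over $\Spec A\otimes_\F\Fpbar$ whose Frobenius matrix at
each point is the specialisation of $u^{-\ba}\bB u^{q\ba}$, where
\[
\bB=B_0(u)B_1(u^p)\cdots B_{f-1}(u^{p^{f-1}}).
\]
\end{prop}

\begin{proof}
Put $B=\sum_i\one_iB_i$. By (1) we may take $h=e$ in Lemma~\ref{lem:extend}. Put
$Z_\sigma=\iota_0(\zeta(\sigma))^{-\ba}\in\GL_d(\F)$. This is a homomorphism, and
its values are fixed by $\varphi$ and by~$G_K$. Condition (2) says that
$B(u)Z_\sigma=Z_\sigma B(\zeta(\sigma)u)$, so that
\[
T_\sigma(Z_\sigma)-Z_\sigma
=Z_\sigma\bigl(B(\zeta(\sigma)u)-\sigma(B)\bigr)\sigma(B)^{-1}.
\]
In the middle factor the constant terms cancel, and the term in $u^n$ is
divisible by $u^n(\epsilon^{nc(\sigma)/N}-1)$. The whole expression therefore
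vanishes for $\sigma\in G_{K_\infty}$, and in general has valuation at least
\[
r=\frac1N+\frac{ep}{p-1}-e>\frac e{p-1}.
\]
Lemma~\ref{lem:extend} and (X4) now give us a family.

To find its Frobenius matrices, choose $\ba_i\in\Z^d$ with $\ba_0=\ba$ and
$p^i\ba_i\equiv\ba\pmod N$. The basis $\be\sum_i\one_iu^{\ba_i}$ is fixed by
$G_{K_\infty}$. By (2), the matrix of $\varphi$ in this basis has entries in
$k((v))\otimes A$, so at each point the basis spans the \'etale $\varphi$-module
of $\rho|_{G_{K_\infty}}$. The matrix of $\varphi^f$ on its $\one_0$-component is
$u^{-\ba}\bB u^{q\ba}$.
\end{proof}

\subsection{Families of Fontaine--Laffaille type}\label{subsec:FL}
In this subsection $K=\Qp$, and $A$ is a reduced $\F$-algebra of finite type. Put
$\theta_\sigma=\epsilon^{c(\sigma)}-1$ and $\nu_0=p/(p-1)$, so that
$\nu(\theta_\sigma)\ge\nu_0$. We consider the matrices $B=gv^\lambda$ with
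$g\in\GL_d(A)$ and $\lambda\in\Z^d$, for which we may take
$h=\max_l\lambda_l-\min_l\lambda_l$.

\begin{prop}\label{prop:FL}
If $h\le p-1$, then there is a family $M(g,\lambda)$ with Frobenius matrices
$gv^\lambda$. Its formation is compatible with base change and with block direct
sums, and its dual is $M({}^tg^{-1},-\lambda)$. Its isomorphism class is
unchanged if we conjugate $g$ by a monomial matrix over $A$ and permute $\lambda$
accordingly, or if we add the same multiple of $p-1$ to each~$\lambda_l$.
\end{prop}

\begin{proof}
We have $T_\sigma(1)=g(1+\theta_\sigma)^{-\lambda}g^{-1}$, so
Lemma~\ref{lem:extend} applies with $Z_\sigma=1$ and $r=\nu_0$. Each of the
listed operations preserves the condition $\nu(X_\sigma-1)\ge\nu_0$, and the
compatibilities follow from the uniqueness of $X_\sigma$. (For the last of them,
replacing $\be$ by $v^m\be$ multiplies $B$ by $v^{(p-1)m}$ and $X_\sigma$ by
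$(1+\theta_\sigma)^m$.)
\end{proof}

We also need the boundary case $h=p$, in which the identity matrix is not a good
enough approximation to~$X_\sigma$. The element $(\epsilon-1)^{p-1}v^{-p}$ is a
unit of~$R$. Its residue class $\kappa$ is fixed by $G_{\Qp}$, and so lies in
$\Fp^\times$.

\begin{prop}\label{prop:FLp}
Suppose that $d=3$, that $\lambda_1<\lambda_2<\lambda_3=\lambda_1+p$, and that
$1-\kappa g_{11}(g^{-1})_{33}$ is a unit of~$A$. Then there is a family with
Frobenius matrices $gv^\lambda$.
\end{prop}

\begin{proof}
We try $Z_\sigma=1+\theta_\sigma P$ with $P\in M_3(A)$. Write $X\equiv X'$ to
mean that $\nu(X-X')\ge r$ for some $r>\nu_0$ which is independent of the Galois
elements involved. Since
$1+\theta_{\sigma\tau}=(1+\theta_\sigma)(1+\sigma(\theta_\tau))$, we have
$Z_{\sigma\tau}\equiv Z_\sigma\sigma(Z_\tau)$. Next,
\[
T_\sigma(Z_\sigma)=g\bigl(1+\theta_\sigma^p\,v^\lambda Pv^{-\lambda}\bigr)
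(1+\theta_\sigma)^{-\lambda}g^{-1}.
\]
As $\nu(\theta_\sigma^p)\ge p+\nu_0$, all entries of
$\theta_\sigma^pv^\lambda Pv^{-\lambda}$ are $\equiv0$, except possibly the
$(1,3)$ entry $\theta_\sigma^pv^{-p}P_{13}$. Now $\theta_\sigma$ is congruent to
$c(\sigma)(\epsilon-1)$ modulo $(\epsilon-1)^2$, and $c(\sigma)^p=c(\sigma)$ in
$\Fp$. It follows that $\theta_\sigma^pv^{-p}\equiv\kappa\theta_\sigma$. Writing
$E_{13}$ for the elementary matrix and $\Lambda=\diag(\lambda_l)$, we obtain
\[
T_\sigma(Z_\sigma)\equiv1+\theta_\sigma\,g(\kappa P_{13}E_{13}-\Lambda)g^{-1}.
\]
Thus $T_\sigma(Z_\sigma)\equiv Z_\sigma$ provided that
$P=g(\kappa P_{13}E_{13}-\Lambda)g^{-1}$. This equation expresses $P$ in terms of
$P_{13}$, and its $(1,3)$ entry reads
\[
\bigl(1-\kappa g_{11}(g^{-1})_{33}\bigr)P_{13}=-(g\Lambda g^{-1})_{13}.
\]
So it has a solution, and Lemma~\ref{lem:extend} applies with $h=p$. For
$\sigma\in G_{K_\infty}$ we have $T_\sigma(Z_\sigma)=Z_\sigma=1$, so the
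Frobenius matrices are as claimed.
\end{proof}

\section{Morphisms to algebraic spaces}

We now prove two general lemmas. They are standard when $Y$ is a separated
scheme, but we give proofs which do not require any separatedness beyond our
standing assumptions.

\subsection{Descent}

\begin{lem}\label{lem:descent}
Let $\pi:Z\to S$ be a faithfully flat morphism of $\Fpbar$-schemes of finite
type, whose fibres over points are irreducible. Suppose that $W=Z\times_SZ$ is
normal and irreducible. Let $F:Z\to Y$ be a morphism, and suppose that there is
a dense open $S^0\subset S$ such that $F$ is constant on the points of each fibre
over a point of~$S^0$. Then $F$ factors uniquely through~$\pi$.
\end{lem}

The hypotheses on $\pi$ hold if $S$ is smooth and irreducible, and $\pi$ is
either a smooth surjection with irreducible fibres, or the projection
$S\times V\to S$ for a normal irreducible~$V$.

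\begin{proof}
Let $p_1,p_2:W\to Z$ be the projections. Since $Y$ is an \emph{fppf} sheaf, it
suffices to prove that $Fp_1=Fp_2$. Note that $Z$ is normal and irreducible. The
reduced closure of the image of $F$ is a quasi-separated algebraic space, so it
contains a nonempty open affine scheme~$Y^0$. Put
$Z^0=F^{-1}(Y^0)\cap\pi^{-1}(S^0)$, a nonempty open subscheme of~$Z$. On the
reduced scheme $W^0=Z^0\times_SZ^0$, the morphisms $Fp_1$ and $Fp_2$ take values
in $Y^0$ and agree on points. So they coincide on~$W^0$.

We next show that they coincide on a neighbourhood of the diagonal. Given a
point $z\in Z$, choose an affine \'etale neighbourhood $U\to Y$ of $F(z)$, and a
connected \'etale neighbourhood $Z'\to Z$ of $z$ on which $F$ lifts to
$F':Z'\to U$. Let $W'$ be the connected component of $Z'\times_SZ'$ containing
the diagonal. It is normal, and hence irreducible. The preimage of $W^0$ in $W'$
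is thus connected and dense, and it meets the diagonal. On this preimage, $F'p_1$
and $F'p_2$ are two lifts of the same morphism to~$Y$. The locus where they agree
is open and closed, because $U\to Y$ is \'etale and separated, and it is
nonempty. So they agree on the preimage, and then on all of $W'$ by density. It
follows that $Fp_1=Fp_2$ on the image of $W'$, which is an open neighbourhood of
$(z,z)$.

Let $W^1\subset W$ be an open neighbourhood of the diagonal on which
$Fp_1=Fp_2$, and consider the open subscheme
\[
W^2=\{(z_1,z_2,z_3):(z_1,z_3),(z_2,z_3)\in W^1\}\subset Z\times_SZ\times_SZ.
\]
The projection $W^2\to W$ which forgets $z_3$ is flat. It is surjective, because
any two nonempty open subsets of a fibre of $\pi$ meet. The morphisms $Fp_1$ and
$Fp_2$ agree after pullback to $W^2$, and so they agree on~$W$.
\end{proof}

\subsection{Contractions}

\begin{lem}\label{lem:ample}
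Let $S$ be a smooth connected projective surface, and let $D\subset S$ be a
nonzero reduced effective divisor such that $D\cdot D'>0$ for each irreducible
component $D'$ of~$D$. Any morphism $F:S\to Y$ which takes $D$ to a point $y$ is
constant.
\end{lem}

\begin{proof}
Let $\mathcal I_y\subset\cO_Y$ be the ideal sheaf of~$y$, and let
$\mathcal I\subset\cO_S$ be the image of $F^*\mathcal I_y$. We must show that
$\mathcal I=0$. If not, there is a largest $n$ with
$\mathcal I\subset\cO_S(-nD)$, and $n\ge1$. We obtain a nonzero map
$F^*\mathcal I_y|_D\to\cO_S(-nD)|_D$. Since $F|_D$ factors through~$y$, the
source is a free $\cO_D$-module. But the target has negative degree on each
component of the reduced curve $D$, and so has no nonzero sections.
\end{proof}

\section{Degenerations of sums of characters}

In this section we show that a morphism to an algebraic space is constant on
each torus of sums of characters, in the two smallest cases. We treat rank two,
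for $K\ne\Qp$, in Section~\ref{subsec:two}. The case of rank three over $\Qp$
occupies Sections~\ref{subsec:boundary} and~\ref{subsec:delPezzo}. Whenever we
invoke Proposition~\ref{prop:tame}, any $B_i$ that is not specified is the
identity matrix.

\subsection{Rank two}\label{subsec:two}

\begin{prop}\label{prop:two}
Suppose that $K\ne\Qp$. Let $b_1,b_2\in\Z$, put $\delta=\chi(1,b_1+b_2)$, and let
$F:\oX_2^\delta\to Y$ be a morphism. Then
$F(\chi(s,b_1)\oplus\chi(s^{-1},b_2))$ is independent of $s\in\Fpbar^\times$.
\end{prop}

\begin{proof}
We construct a family $\rho_{t,s}$ of determinant $\delta$ over $\A^1\times\Gm$,
such that $\rho_{t,s}^{\semis}$ is independent of $s$ for $t\ne0$, and such that
the $\rho_{0,s}^{\semis}$ are exactly the representations in the statement. The
result then follows from Lemma~\ref{lem:descent}, applied to the projection
to~$\A^1$. Since $K\ne\Qp$, we have $e\ge2$ or $f\ge2$.

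Suppose first that $e\ge2$. Put $\ba=(b_1-1,b_2-1)$, choose $0\le n<N$ with
$n\equiv a_1-a_2\pmod N$, and apply Proposition~\ref{prop:tame} with
\[
B_0=\mat{t+sv}{u^n}{ts^{-1}u^{N-n}}{s^{-1}v}.
\]
We have $\det B_0=v^2$, so the family has determinant~$\delta$. When $t=0$ the
matrix is triangular, and
$\rho_{0,s}^{\semis}=\chi(s,b_1)\oplus\chi(s^{-1},b_2)$. When $t\ne0$, the first
basis vector is an eigenvector of $B_0(0)$ with eigenvalue~$t$. By
Lemma~\ref{lem:unitroot} we then have
$\rho_{t,s}^{\semis}=\chi(t,a_1)\oplus\chi(t^{-1},a_2+2)$.

Suppose now that $f\ge2$. Choose integers $0\le m\le p-1$ and
$0\le w\le p^{f-1}-1$ such that $b_1-b_2\equiv pw+(p-1-m)\pmod N$. This is
possible because the right-hand side takes every value between $0$ and~$N$. Put
\[
n_0=m+pw,\qquad n_1=w+p^{f-1}m,\qquad\ba=(b_1-p+m,\;b_2-1-m).
\]
Then $n_0\equiv a_1-a_2\pmod N$ and $pn_1=n_0+Nm$. Both $n_0$ and $n_1$ lie
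between $0$ and $N$, and if one of them equals $N$ then so does the other. We
apply Proposition~\ref{prop:tame} with
\[
B_0=\mat{t}{-su^{n_0}}{s^{-1}u^{N-n_0}}{0},\qquad
B_1=\mat{t}{-u^{n_1}}{u^{N-n_1}}{0}.
\]
Both matrices have determinant~$v$, so $\det\bB=v^{p+1}$ and the family has
determinant~$\delta$. When $t=0$ we find that
\[
\bB=\diag\bigl(-su^{n_0+p(N-n_1)},\,-s^{-1}u^{N-n_0+pn_1}\bigr)
=\diag\bigl(-sv^{p-m},\,-s^{-1}v^{1+m}\bigr),
\]
so that $\rho_{0,s}^{\semis}=\chi(-s,b_1)\oplus\chi(-s^{-1},b_2)$.

Now let $t\ne0$. If $n_0,n_1<N$, then $B_0(0)$ and $B_1(0)$ are upper triangular
with diagonal $(t,0)$, and the first basis vector is an eigenvector of $\bB(0)$
with eigenvalue~$t^2$. If $n_0=n_1=N$, then they are lower triangular with
diagonal $(t,0)$, so $t^2$ is again an eigenvalue, and in this case
$a_1\equiv a_2\pmod N$. Either way, Lemma~\ref{lem:unitroot} gives
$\rho_{t,s}^{\semis}=\chi(t^2,a_1)\oplus\chi(t^{-2},a_2+p+1)$.
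\end{proof}

\subsection{Rank three: the boundary curves}\label{subsec:boundary}
For the rest of this section we assume that $K=\Qp$.

\begin{prop}\label{prop:boundary}
Let $a,b,c\in\Z$ with $1\le b-a\le p$, put $\delta=\chi(1,a+b+c)$, and let
$F:\oX_3^\delta\to Y$ be a morphism. For each $s\in\Fpbar^\times$, let $\rho_s$
be a representation with Frobenius matrix
\begin{equation}\label{eqn:boundary}
\mat{0}{-s^{-1}v^b}{v^a}{0}\oplus(sv^c).
\end{equation}
Then $F(\rho_s)$ is independent of~$s$.
\end{prop}

\begin{proof}
We first reduce to the case that $a<c<b$. We may change $c$ by a multiple of
$p-1$, so we can assume that $a<c<a+p$. If $c\ge b$, we replace the basis
$(\be_1,\be_2)$ of the first block by $(\be_2,-s^{-1}v\be_1)$. This replaces
$(a,b)$ by $(b-1,a+p)$, and we have $b-1<c<a+p\le(b-1)+p$, as required.

Now put $\lambda=(a,c,b)$ and
\[
g=\begin{pmatrix}t&1&-s^{-1}\\ t(s-1)&s&0\\ 1&0&0\end{pmatrix}.
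\]
Then $\det g=1$ and $g_{11}=(g^{-1})_{33}=t$. Let $S\subset\A^1$ be the open
subscheme on which $\kappa t^2\ne1$. By Proposition~\ref{prop:FL}
or~\ref{prop:FLp}, there is a family $\rho_{t,s}$ over $S\times\Gm$ with
Frobenius matrices $gv^\lambda$. For $t\ne0,\pm1$, Corollary~\ref{cor:minors}
shows that
\[
\rho_{t,s}^{\semis}=\chi(t,a)\oplus\chi(1,c)\oplus\chi(t^{-1},b),
\]
which is independent of~$s$. By Lemma~\ref{lem:descent}, $F(\rho_{0,s})$ is
independent of $s$ as well. When $t=0$, the first and third basis vectors span a
submodule whose matrix is the first block of~\eqref{eqn:boundary}, and the
quotient has matrix $sv^c$. Hence $\rho_{0,s}^{\semis}=\rho_s^{\semis}$.
\end{proof}

\subsection{Rank three: compactifying the torus}\label{subsec:delPezzo}
Let $T$ be the torus $x_1x_2x_3=1$, and let $S$ be the complete toric surface
whose rays are spanned by the six roots $\varepsilon_i-\varepsilon_j$ in the
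cocharacter lattice of~$T$. This surface is the blow-up of $\mathbf P^2$ at the
three coordinate points. Its boundary $D=S\setminus T$ is a cycle of six
$(-1)$-curves, so $D\cdot D'=1$ for each component~$D'$.

For $\{i,j,l\}=\{1,2,3\}$, the open subscheme of $S$ attached to the ray
$\varepsilon_i-\varepsilon_j$ is $U_{ij}=\Spec\Fpbar[x_i,x_l^{\pm1}]$. The six
maximal affine charts are
\[
U_j^+=\Spec\Fpbar[x_i,x_l]\supset U_{ij},U_{lj},\qquad
U_j^-=\Spec\Fpbar[x_i^{-1},x_l^{-1}]\supset U_{ji},U_{jl}.
\]
We have $U_j^+\cap U_i^-=U_{ij}$ for $i\ne j$, and any other two distinct charts
meet in~$T$.

\begin{prop}\label{prop:three}
Let $a_1,a_2,a_3\in\Z$, put $\delta=\chi(1,a_1+a_2+a_3)$, and let
$F:\oX_3^\delta\to Y$ be a morphism. Then $F(\bigoplus_i\chi(x_i,a_i))$ is
independent of $(x_1,x_2,x_3)\in T$.
\end{prop}

\begin{proof}
We define a family over $U_{ij}$ by
\[
M_{ij}=M\left(\mat{x_i}{-x_l^{-1}}{1}{0},(\lambda_i,\lambda_j)\right)
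\oplus M(x_l,\lambda_l),
\]
where $\lambda\equiv(a_1,a_2,a_3)\pmod{p-1}$ is chosen so that
$1\le\lambda_j-\lambda_i\le p-1$. By Proposition~\ref{prop:FL}, the family is
independent of this choice up to isomorphism. Let $F_{ij}:U_{ij}\to Y$ be its
composite with~$F$. By Lemma~\ref{lem:unitroot}, the semisimplification of
$M_{ij}$ at a point of $T$ is $\bigoplus_n\chi(x_n,a_n)$. We will glue the
$F_{ij}$ to a morphism $S\to Y$.

We first claim that there is a morphism $U_j^+\to Y$ which restricts to $F_{ij}$
and to~$F_{lj}$. After renumbering, we may assume that $j=3$ and choose $\lambda$
with $\lambda_3-(p-1)\le\lambda_1\le\lambda_2<\lambda_3$. Consider
\[
Z=\{g\in\SL_3:g_{12}=0\},\qquad
\pi:Z\to U_3^+,\quad g\mapsto(x_1,x_2)=(g_{11},g_{22}).
\]
The equation $\det g=1$ is linear in the third column. So $Z$ is a bundle of
affine planes over the open subscheme of $U_3^+\times\A^3$ on which the first two
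columns are linearly independent. This open subscheme surjects onto $U_3^+$, as
we see by taking $g_{21}=g_{32}=1$ and $g_{31}=0$. Hence $\pi$ is a smooth
surjection with irreducible fibres. By Corollary~\ref{cor:minors}, the
semisimplification of the family $M(g,\lambda)$ over $Z$ depends only on
$\pi(g)$ when $x_1^2x_2\ne0,1$. Lemma~\ref{lem:descent} therefore shows that the
composite of this family with $F$ descends to a morphism $U_3^+\to Y$. The
morphism $\pi$ has the sections
\[
\begin{pmatrix}x_1&0&-x_2^{-1}\\0&x_2&0\\1&0&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}x_1&0&0\\0&x_2&-x_1^{-1}\\0&1&0\end{pmatrix}
\]
over $U_{13}$ and $U_{23}$ respectively. Along these sections $M(g,\lambda)$ pulls
back to $M_{13}$ and $M_{23}$, and the claim follows.

We deal with the charts $U_j^-$ by duality. Let $M'_{ij}$ be the families defined
as above for $(-a_1,-a_2,-a_3)$, with coordinates $y_n=x_n^{-1}$, so that
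$M'_{ij}$ is a family over~$U_{ji}$. The inverse transpose of its $2\times2$
block is
\[
\mat{0}{-y_l}{1}{y_iy_l}=\mat{0}{-x_l^{-1}}{1}{x_j}.
\]
After interchanging the two basis vectors and conjugating by
$\diag(1,-x_l^{-1})$, this becomes the $2\times2$ block of~$M_{ji}$. So
$(M'_{ij})^\vee\cong M_{ji}$ by Proposition~\ref{prop:FL}. Applying the claim to
the morphism $\rho\mapsto F(\rho^\vee)$, we obtain a morphism $U_j^-\to Y$ which
restricts to $F_{ji}$ and to~$F_{jl}$.

The morphisms that we have defined on adjacent charts agree on the overlap
$U_{ij}$. Going around the hexagon, we see that all six of them agree on~$T$. So
they glue to a morphism $F_S:S\to Y$.

On the curve $x_i=0$ in $U_{ij}$, the Frobenius matrix of $M_{ij}$
is~\eqref{eqn:boundary}, with $(a,b,c)=(\lambda_i,\lambda_j,\lambda_l)$ and
$s=x_l$. By Proposition~\ref{prop:boundary}, $F_S$ is constant on a dense open
subset of each component of~$D$, and hence on each component. Since $D$ is
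connected, $F_S$ takes it to a point. So $F_S$ is constant by
Lemma~\ref{lem:ample}.
\end{proof}

\section{The moduli space}

We can now prove Theorem~\ref{thm:intro}. In Section~\ref{subsec:fibres} we
combine the results of the previous section with a connectedness argument to
treat the fibres of the determinant, and in Section~\ref{subsec:factor} we allow
the determinant to vary.

\subsection{The fibres of the determinant}\label{subsec:fibres}
Twisting by the family $\chi(t,0)$ defines an action of $\Gm$ on $\oX_d$. It
covers the action of $\Gm$ on $X_1$ in which $t$ acts as multiplication by
$\chi(t^d,0)$. In particular, each $\oX_d^\delta$ is isomorphic to one for which
$\delta=\chi(1,a)$.

\begin{lem}\label{lem:connected}
For any $K$ and $d$, the successive extensions of characters are dense in
$\oX_d^\delta$, and $\oX_d^\delta$ is connected.
\end{lem}

\begin{proof}
We may assume that $\delta=\chi(1,a)$. Let $\mathcal U$ be the union of the
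$\Gm$-translates of the dense open substack in (X1). The twisting morphism
$\Gm\times\det^{-1}(\delta)\to\oX_d$ is a base change of the flat morphism
\begin{equation}\label{eqn:mu}
\mu:\Gm\to X_1,\qquad t\mapsto\chi(t^d,a),
\end{equation}
so it is open. The preimage $\Gm\times(\mathcal U\cap\det^{-1}(\delta))$ of
$\mathcal U$ is therefore dense, which proves the first assertion.

By (X2), it follows that each connected component of $\oX_d^\delta$ contains a
sum of characters $\bigoplus_i\chi(x_i,a_i)$. The tuples $(x_i)$ with product $1$
form a torus, so this component also contains $\bigoplus_i\chi(1,a_i)$. Any two
tuples in $(\Z/N\Z)^d$ with the same sum are related by a sequence of moves which
increase one entry by $1$ and decrease another by~$1$. So it suffices to show,
when $d=2$, that $\chi(1,a_1)\oplus\chi(1,a_2+1)$ and
$\chi(1,a_1+1)\oplus\chi(1,a_2)$ lie in the same connected component of the fibre
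of the determinant.

Choose $0\le n<N$ with $n\equiv a_1-a_2\pmod N$, and apply
Proposition~\ref{prop:tame} with $\ba=(a_1,a_2)$ and with $B_0$ equal to each of
\[
\mat{t}{u^n}{(t^2-1)u^{N-n}}{tv},\qquad\mat{tv}{u^n}{(t^2-1)u^{N-n}}{t}.
\]
Both matrices have determinant~$v$, so we obtain two families over $\A^1$ with the
same constant determinant. They agree at $t=0$, and at $t=1$ their
semisimplifications are the two given representations.
\end{proof}

\begin{thm}\label{thm:fibres}
If $d\ge2$ and $(d,K)\ne(2,\Qp)$, then every morphism $F:\oX_d^\delta\to Y$ is
constant.
\end{thm}

\begin{proof}
Put $d_0=2$ if $K\ne\Qp$, and $d_0=3$ if $K=\Qp$, so that $d\ge d_0$. We apply
Proposition~\ref{prop:two} or~\ref{prop:three} to the morphisms
\[
\rho\mapsto F\bigl((\chi(y,0)\otimes\rho)\oplus\psi\bigr),
\]
where $\rho$ has dimension~$d_0$, $y\in\Fpbar^\times$, and $\psi$ is a sum of
$d-d_0$ characters. We find that $F(\bigoplus_i\chi(x_i,a_i))$ does not change
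when we alter any $d_0$ of the $x_i$, keeping their product fixed. It therefore
depends only on the classes of the $a_i$ modulo~$N$.

So $F$ takes only finitely many values on the successive extensions of
characters. The fibres of $F$ are closed, and these points are dense by
Lemma~\ref{lem:connected}, so the image of $F$ is finite. By the same lemma
$\oX_d^\delta$ is connected, so the image is a single point. As $\oX_d^\delta$ is
reduced, $F$ factors through this point.
\end{proof}

\subsection{Factoring through the determinant}\label{subsec:factor}
If $Y$ is locally separated, the next theorem is immediate from
Theorem~\ref{thm:fibres}, because a morphism from a reduced stack of finite type
to $Y$ is then determined by its values on points. In general a further argument
is needed.

\begin{thm}\label{thm:factor}
If $d\ge2$ and $(d,K)\ne(2,\Qp)$, then every morphism $F:\oX_d\to Y$ factors
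uniquely through $\det:\oX_d\to X_1$.
\end{thm}

\begin{proof}
The family $\chi\mapsto\chi\oplus1^{d-1}$ is a section of the determinant. Let
$\overline F:X_1\to Y$ be its composite with~$F$. This is the only possible
factorisation, and we must show that $F=\overline F\circ\det$. We work over the
component of $X_1$ containing $\delta=\chi(1,a)$, and define $\mu$
by~\eqref{eqn:mu}.

For a point $\rho$ of $\oX_d^\delta$, let $F_\rho:\Gm\to Y$ be the morphism
$t\mapsto F(\chi(t,0)\otimes\rho)$. Suppose that $V\to\oX_d^\delta$ is a family
over a normal irreducible scheme of finite type. By Theorem~\ref{thm:fibres} and
Lemma~\ref{lem:descent}, the morphism
\begin{equation}\label{eqn:twist}
\Gm\times V\to Y,\qquad(t,z)\mapsto F(\chi(t,0)\otimes\rho_z)
\end{equation}
factors through $\Gm$. So the morphism $F_{\rho_z}$ is independent of~$z$. We
apply this to the normalisations of the irreducible components of a smooth cover
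of $\oX_d^\delta$. We find that $F_\rho$ is locally constant as a function of
$\rho$, and hence independent of $\rho$ by Lemma~\ref{lem:connected}.

To identify $F_\rho$, consider the morphism $\Gm^d\to Y$ given by
\[
(x_1,\dots,x_d)\mapsto
F\bigl(\chi(x_1,a)\oplus\chi(x_2,0)\oplus\dots\oplus\chi(x_d,0)\bigr).
\]
By Theorem~\ref{thm:fibres} and Lemma~\ref{lem:descent} again, it factors through
the product map $\Gm^d\to\Gm$. Restricting to $x_2=\dots=x_d=1$ shows that the
induced morphism is $x\mapsto\overline F(\chi(x,a))$. Restricting instead to the
diagonal, we obtain $F_\rho=\overline F\circ\mu$ for $\rho=\delta\oplus1^{d-1}$,
and hence for all~$\rho$. Thus \eqref{eqn:twist} is always equal to
$(t,z)\mapsto\overline F(\mu(t))$.

Now let $W$ be an affine scheme which is a smooth cover of the part of $\oX_d$
lying over our component of~$X_1$. Let $W'$ be the normalisation of
$(W\times_{X_1,\mu}\Gm)_{\red}$, and let $t:W'\to\Gm$ be the projection. The
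family over $W'$ is the twist by $\chi(t,0)$ of a family of determinant~$\delta$.
Taking $V$ to be each component of $W'$ in turn, we deduce that $F$ and
$\overline F\circ\det$ agree after pullback to~$W'$.

Finally, let $E\to W$ be the equaliser of $F$ and $\overline F\circ\det$. It is a
base change of the diagonal of $Y$, and so is a monomorphism of finite type. The
finite surjection $W'\to W$ factors through $E$, so $E\to W$ is surjective and
universally closed. It is therefore a proper monomorphism, that is, a closed
immersion. Since $W$ is reduced, we have $E=W$, as required.
\end{proof}

\begin{rem}\label{rem:approx}
To complete the proof of Theorem~\ref{thm:intro}, we remove the assumption that
$Y$ is locally of finite type. Our stacks are quasi-compact, so we may replace
$Y$ by a quasi-compact open subspace. We can then write $Y=\varprojlim Y_\alpha$,
with each $Y_\alpha$ quasi-separated and of finite type over $\Z$
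\cite[Tag~07SU]{stacks}. Each of Theorems~\ref{thm:fibres} and~\ref{thm:factor}
asserts that two specified morphisms to $Y$ are equal. This can be checked after
composing with each $Y\to Y_\alpha$, and so it follows from the case of the
spaces $Y_\alpha\times_{\Z}\Fpbar$.
\end{rem}

\end{document}
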